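\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dto}{\xrightarrow{(d)}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ai}{Ai}

\title[The Baik--Rains transition for general weights]{The Baik--Rains transition for half-space directed polymers with general weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

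\begin{abstract}
We prove the Baik--Rains phase transition for the half-space directed polymer in dimension $1+1$ with general i.i.d.\ weights, at inverse temperature $\beta=n^{-\alpha}$ with $2/17<\alpha<1/4$. The transition occurs where the mean reward for touching the wall equals $\gamma_c=\E[e^{2\beta\omega}]/\E[e^{\beta\omega}]^2$. The free energy has GSE Tracy--Widom fluctuations below $\gamma_c$, GOE fluctuations at $\gamma_c$, the crossover law in a window of width $(\beta^2/n)^{1/3}$, and Gaussian fluctuations just above this window. Below the window the disorder on the wall may be of any strength. The range extends to $\alpha>1/10$ when $\E[\omega^3]=0$. The Tracy--Widom and crossover limits hold for any $\alpha\in(0,1/4)$ when enough moments match those of the log-gamma polymer.
\end{abstract}

\maketitle

\section{Introduction}

A directed polymer in a half-space is subject to two competing effects. The wall rewards every contact, while the disorder in the bulk draws the path away in search of favorable regions. Kardar \cite{Kar} predicted in 1985 that this competition produces a depinning transition. Its fluctuation theory was discovered by Baik and Rains \cite{BR} in solvable last passage percolation. The limit law is the GSE Tracy--Widom distribution for a weak wall, the GOE Tracy--Widom distribution at the critical point, and a Gaussian for a strong wall. A one-parameter family of crossover laws fills the critical window.

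This picture is believed to be independent of the law of the disorder, but its proofs have relied on exact solvability. It is known for exponential last passage percolation \cite{BBCS}, and for the log-gamma polymer and the KPZ equation by the work of Imamura, Mucciconi and Sasamoto \cite{IMS}. See also \cite{BW} for the point-to-line log-gamma polymer, \cite{He} for ASEP, and \cite{DZ,Che} for recent process-level limits of solvable models.

For general weights there are two results close to our subject. Ginsburg \cite{Gin} proved Gaussian fluctuations whenever the wall strictly raises the limiting free energy. That theorem does not locate the transition, and does not cover the critical or the unbound phase. Wu \cite{Wu} carried the intermediate disorder regime of Alberts, Khanin and Quastel \cite{AKQ} over to the half-space: when $n\beta^4$ stays fixed, the partition function converges to the stochastic heat equation with Robin boundary condition. The quantity $n\beta^4$ is the time variable of this equation, and the transition appears only as it tends to infinity. Wu's theorem gives no information when $n\beta^4$ grows like a power of $n$.

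The {\bf main Theorem~\ref{main}} of this paper proves the transition in that regime, for every law of the bulk disorder with an exponential moment. It gives an explicit critical point, accurate to within the width of the critical window. To our knowledge it is the first proof of GSE, GOE or crossover fluctuations for a half-space polymer whose bulk is not exactly solvable.

The closest work concerns the full space. Krishnan and Quastel \cite{KQ} compared general weights with log-gamma weights by Lindeberg's method, under moment matching assumptions. Ransford \cite{Ran} removed these assumptions for $\alpha>1/5$ by studying the polymer on short time intervals, and conjectured that the method should reach $\alpha>2/17$. We use both ideas. The half-space requires three further ingredients. The first is a bound on every atom of the polymer measure, valid up to a reflecting or a hard wall and for all $\alpha\in(0,1/4)$. The second is a one-sided comparison on the wall, where the usual Lindeberg bound is too large. The third is an asymptotic analysis of the Pfaffian formula of \cite{IMS} with the log-gamma parameter tending to infinity, on both sides of the critical point. We do not prove the transition at fixed temperature.

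\subsection*{Outline}
Section~\ref{formulation} defines the model and states the main theorem, and Section~\ref{heuristics} explains the scalings and the plan of the proof. Section~\ref{lg} collects what we need about the log-gamma polymer. The estimates on transition kernels are stated in Section~\ref{kernels}. The main theorem is proved in Section~\ref{proof}, and Section~\ref{appl} gives two applications. The proofs for Sections~\ref{kernels} and~\ref{lg} are in Appendices~\ref{appA} and~\ref{appB}.

\section{Definitions of the model and main results}\label{formulation}

\subsection{Half-space polymers}
We use the model of \cite{Wu}. Under $\bP_R$, let $S$ be the absolute value of a simple random walk started at $0$. The bulk variables $\omega(t,x)$, $t,x\ge0$, are i.i.d.\ with mean zero and variance one, and $\lambda(\beta)=\log\E[e^{\beta\omega}]$ is finite near $0$. The wall variables $X_t$ are i.i.d., positive and independent of $\omega$. Their law may depend on $n$, and their mean $\gamma$ is finite. For even $n$ put
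\begin{equation}\label{Zn}
W(t,x)=e^{\beta\omega(t,x)-\lambda(\beta)},\qquad
Z_n=\bE_R\Big[\prod_{t=0}^{n-1}W(t,S_t)\prod_{t<n:\,S_t=0}X_t\cdot\one\{S_n=0\}\Big].
\end{equation}
Throughout the paper $n\to\infty$ and
\[
\beta=n^{-\alpha+o(1)}\quad\text{for a fixed }\alpha\in(0,1/4).
\]
Let $\psi$ be the digamma function. The bulk determines the constants
\begin{equation}\label{const}
\begin{gathered}
\gamma_c=e^{\lambda(2\beta)-2\lambda(\beta)},\qquad \sigma^2=\gamma_c-1\sim\beta^2,\qquad \tau=(2n\sigma^4)^{1/3},\\
\theta=1+\frac1{2\sigma^2},\qquad f=\log(\theta-\tfrac12)-\psi(\theta)=-\frac{\sigma^4}{6\gamma_c^2}+O(\sigma^8).
\end{gathered}
\end{equation}
Note that $\tau$ grows like a power of $n$. The distance of the wall from criticality is measured by
\begin{equation}\label{uxi}
u=\frac{\gamma_c-\gamma}{2\sigma^2\gamma},\qquad \xi=u\tau .
\end{equation}

\subsection{The limit laws}
For an antisymmetric kernel $k$ and $r\in\R$, define the Fredholm Pfaffian
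\begin{equation}\label{pf}
\Pf_r[k]=1+\sum_{m\ge1}\frac{(-1)^m}{m!}\int_{(r,\infty)^m}
\Pf\left[\begin{pmatrix}k&-\partial_2k\\-\partial_1k&\partial_1\partial_2k\end{pmatrix}(x_i,x_j)\right]_{i,j=1}^m dx .
\end{equation}
Write $(a\wedge b)(x,y)=a(x)b(y)-b(x)a(y)$. For $\xi\in\R$ and $D>|\xi|$ let
\begin{equation}\label{kxi}
k_\xi(x,y)=\iint_{(D+\ii\R)^2}\frac{(\xi+z)(\xi+w)}{(\xi-z)(\xi-w)}\,\frac{z-w}{4zw(z+w)}\,e^{\frac{z^3+w^3}3-zx-wy}\frac{dz\,dw}{(2\pi\ii)^2}+(a_\xi\wedge b_0)(x,y),
\end{equation}
where $a_\xi(x)=e^{\xi^3/3-\xi x}$ and $b_0(y)=\frac12\int_y^\infty\Ai$. Let $k_\infty$ be the double integral alone, with $D=1$ and the first fraction replaced by $1$. Set $F_\xi(r)=\Pf_r[k_\xi]$.

For $\xi>0$, the term $a_\xi\wedge b_0$ is absorbed by moving the contours to the left of $\xi$. Then $F_\xi$ is the Baik--Rains crossover distribution in the form of \cite[Section 6]{IMS}; see also \cite[Section 5]{He}. In the normalization of those papers,
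\[
F_0=F_{\rm GOE},\qquad F_\infty=F_{\rm GSE}.
\]
For $\xi<0$, $F_\xi$ is the analytic continuation in $\xi$. Appendix~\ref{appB} shows that it is again a continuous distribution function.

\subsection{The main theorem}
We call the wall disorder \emph{weak at scale $s=s_n$} if there is $\eps>0$ such that, for every $p\ge2$ and all large $n$,
\begin{equation}\label{weak}
\beta^2+\|X_0/\gamma-1\|_p^2\le C_p\,n^{-\eps}/s .
\end{equation}

\begin{thm}\label{main}
Assume that $2/17<\alpha<1/4$, or that $1/10<\alpha<1/4$ and $\E[\omega^3]=0$.
\begin{enumerate}
\item[(a)] If $\xi\to+\infty$ and $\tau^{-1}\min(\log X_0,0)\to0$ in probability, then
\[
\frac{\log Z_n-nf}{\tau}\dto F_{\rm GSE}.
\]
\item[(b)] If $\xi\to\xi_*\in\R$ and the wall disorder is weak at scale $\tau$, then
\[
\frac{\log Z_n-nf}{\tau}\dto F_{\xi_*}.
\]
In particular the limit is $F_{\rm GOE}$ when $\gamma=\gamma_c$.
\item[(c)] If $\xi\to-\infty$, $\liminf u>-1/2$, and the wall disorder is weak at scale $s=(2|u|\tau^3)^{1/2}$, then
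\[
\frac{\log Z_n-nf-u^2\tau^3}{s}\dto \mathcal N(0,1).
\]
\end{enumerate}
\end{thm}

\begin{rk}
Part (a) covers every fixed law of $X_0>0$ with mean at most $1$, with no further moment assumption. Suppose next that $X_0$ is constant, or more generally that $\|X_0/\gamma-1\|_p=O(\beta)$ for all $p$. Then \eqref{weak} holds automatically in (b), and it holds in (c) when $\alpha>1/8$. Part (c) reaches up to $\gamma=1+(2-\eps)\beta^2$, whereas $\gamma_c-1\sim\beta^2$. In all three parts $f$ may be replaced by $-\sigma^4/(6\gamma_c^2)$, since $n\sigma^8=o(\tau)$.
\end{rk}

\section{Heuristics and ideas of proof}\label{heuristics}

Nothing in this section is used in the proofs.

In the scaling of \cite{Wu}, the polymer approximates the half-line KPZ equation at time $4n\beta^4$, with boundary parameter $(1-\gamma)/(2\beta^2)$. That equation is critical at $-1/2$, which suggests $\gamma_c\approx1+\beta^2$. The critical window has width $\beta^2/\tau$, so this first approximation is not enough. The formula $\gamma_c=\E[W^2]$ is the exact critical point of the log-gamma polymer whose bulk weights have the same variance as $W$.

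Let $\mu(z)$ be the probability that the polymer visits the site $z$. Multiplying the weight at $z$ by $1+\zeta$ multiplies the partition function by $1+\zeta\mu(z)$. For times much shorter than $\beta^{-4}$ the disorder is barely felt, so the path spreads diffusively and we expect $\mu(z)\lesssim\beta^2$. Exchanging the bulk weights for log-gamma weights of the same mean and variance should therefore change the free energy by about
\[
\beta^3\sum_z\mu(z)^3\lesssim n\beta^7 .
\]
This is smaller than $\tau$ precisely when $\alpha>2/17$. We expect that for smaller $\alpha$ the third moment of $\omega$ changes the centering.

On the wall the variances do not match, because the log-gamma model has no parameter left to tune. A mismatch of size $v$ produces the error $v\sum_t\mu(t,0)^2$. The bound $\mu\lesssim\beta^2$ turns this into $v\tau^3$, which is too large. However, for a concave test function the error has a sign, and it is at most $v\beta^2\sum_t\mu(t,0)$. This is the effect of changing $\gamma$ by $v\beta^2$. So we can pay for the wall disorder by moving $\gamma$ slightly, and this move is negligible within the critical window when $v\tau\ll1$. The argument needs no estimate on the number of contacts, but it needs the bound on $\mu(z)$ at every site with very high probability.

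Finally, a subcritical wall lies between a hard wall and a nonrandom wall at the edge of the critical window. Both give the GSE law. This is why part (a) allows strong wall disorder.

\section{The half-space log-gamma polymer}\label{lg}

Let $M=n/2+1$ and $u>-\theta$. For $1\le j\le i\le M$ let $Y_{i,j}$ be independent inverse gamma variables, of shape $2\theta$ if $i>j$ and of shape $\theta+u$ if $i=j$. Let $\mathcal Z^u$ be the sum of $\prod_{(i,j)\in\pi}Y_{i,j}$ over the up-right paths $\pi$ from $(1,1)$ to $(M,M)$ that stay in $\{j\le i\}$. Put
\[
H(z)=\left(\frac{\Gamma(\theta-z)}{\Gamma(\theta+z)}\right)^M,\qquad G(z)=\Gamma(2z)\frac{\Gamma(u-z)}{\Gamma(u+z)}H(z),
\]
\begin{equation}\label{Kd}
K_d(x,y)=\iint_{(d+\ii\R)^2}G(z)G(w)\frac{\sin\pi(z-w)}{\sin\pi(z+w)}e^{-zx-wy}\frac{dz\,dw}{(2\pi\ii)^2}.
\end{equation}
We quote the following formula. We use it only when $Md\to\infty$, and then all the integrals converge absolutely.

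\begin{thm}[{\cite[Theorem 5.10]{IMS}}]\label{ims}
Let $u>0$ and $0<d<\min(u,\theta,1/2)$, with $Md$ sufficiently large. For all $\varsigma\in\R$,
\[
\E\big[\exp(-e^{-\varsigma}\mathcal Z^u)\big]=\Pf_\varsigma[K_d].
\]
\end{thm}

The log-gamma asymptotics in \cite{IMS} are for fixed $\theta$. We need $\theta\asymp\beta^{-2}$, and we need both signs of $u$. The next proposition holds for every $\alpha\in(0,1/4)$ and is proved in Appendix~\ref{appB}.

\begin{prop}\label{lgasym}
Let $\sigma\asymp\beta$, define $\theta$ and $\tau$ by \eqref{const}, and let $\xi=u\tau$.
\begin{enumerate}
\item[(a)] If $u\le\theta$ and $\xi\to\xi_*\in(-\infty,\infty]$, then $\tau^{-1}(\log\mathcal Z^u+2M\psi(\theta))\dto F_{\xi_*}$.
\item[(b)] If $\xi\to-\infty$, $\liminf u>-1/2$ and $\beta^2s\to0$, where $s=(2|u|\tau^3)^{1/2}$, then
\[
s^{-1}(\log\mathcal Z^u+2M\psi(\theta)-u^2\tau^3)\dto\mathcal N(0,1).
\]
\end{enumerate}
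\end{prop}

\section{Estimates on transition kernels}\label{kernels}

The results of this section hold for every $\alpha\in(0,1/4)$. Their proofs are in Appendix~\ref{appA}.

We use two reference walks. Case (R) is the reflected walk. Case (H), the hard wall, is the simple random walk killed on reaching $-1$. A \emph{site} is a point $(t,x)$ with $0\le x\le t\le n$ and $t-x$ even. For sites $A=(t,x)$ and $B=(t',x')$, let $q(A,B)$ be the transition probability of the reference walk. When it is positive we call $(A,B)$ a \emph{pair} of \emph{duration} $t'-t$, and we write $\bP_{A,B}$ for the law of the bridge.

An \emph{environment} $V$ is a family of independent positive random variables indexed by the sites. It defines
\[
Z(A,B)=q(A,B)\,\bE_{A,B}\Big[\prod_{r=t}^{t'-1}V_{r,S_r}\Big]
\]
and the corresponding polymer measure $Q_{A,B}$. For $A=(0,0)$ and $B=(n,0)$ we write $Z^V=Z(A,B)$ and $\mu(t,x)=Q_{A,B}(S_t=x)$.

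\begin{defn}\label{adm}
Fix $\eps_0>0$ and $v=v_n$ with $\beta^2\le v\le n^{-\eps_0}$. An environment is \emph{admissible} if the following hold for every $p\ge2$ and all large $n$. At the sites with $x\ge1$, and in case (H) at all sites,
\[
\E[V_{t,x}]=1,\qquad\|V_{t,x}-1\|_p\le C_p\beta .
\]
In case (R), the weights on the wall satisfy
\[
|\E[V_{t,0}]-1|\le C\beta^2,\qquad\|V_{t,0}-\E[V_{t,0}]\|_p\le C_p\sqrt v .
\]
\end{defn}

All estimates below are uniform over admissible environments with given constants. A quantity is \emph{negligible} if it is $O(n^{-K})$ for every $K$. An event holds \emph{with overwhelming probability} if its complement has negligible probability. A pair $((t,x),(t',x'))$ is \emph{$\kappa$-flat} if
\[
|x'-x|\le\kappa\,(t'-t+\log^3n).
\]

\begin{lem}\label{bridge}
Let $A=(t,x)$ and $B=(t',x')$ form a $\kappa$-flat pair, with $\kappa\le3/4$. Let $t\le t_1\le t_2\le t'$.
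\begin{enumerate}
\item[(i)] For $\eta>0$, the $\bP_{A,B}$-probability that $((t_1,S_{t_1}),(t_2,S_{t_2}))$ is not $(\kappa+\eta)$-flat is at most
$Cn\exp(-\eta^2(t_2-t_1+\log^3n)/2)$.
\item[(ii)] With $m=\min(t_1-t,t'-t_1)$, we have $\max_y\bP_{A,B}(S_{t_1}=y)\le C(1+m)^{-1/2}\log^4n$.
\end{enumerate}
\end{lem}

\begin{lem}\label{pieces}
Fix $0<\eps<\alpha$ and let $\ell=\lfloor\beta^{-4}n^{-\eps}\rfloor$. In an admissible environment, the following hold with overwhelming probability.
\begin{enumerate}
\item[(i)] Every $\frac58$-flat pair of duration at most $\ell$ satisfies $\frac12\le Z(A,B)/q(A,B)\le2$.
\item[(ii)] Every $\frac12$-flat pair, of any duration $D$, satisfies $Z(A,B)\ge n^{-C(1+D/\ell)}q(A,B)$.
\end{enumerate}
\end{lem}

These two lemmas yield the estimate that drives the comparison.

\begin{prop}\label{atoms}
Put $\pi_t=\beta^2+(1+\min(t,n-t))^{-1/2}$ and fix $\eps>0$. In an admissible environment, with overwhelming probability,
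\[
\mu(t,x)\le n^{\eps}\pi_t\qquad\text{for all sites }(t,x).
\]
\end{prop}

\section{Proof of the main theorem}\label{proof}

Let $\Lambda(x)=1/(1+e^{-x})$. Our test functions are
\begin{equation}\label{test}
g(Z)=\Lambda\Big(\frac{\log Z-b}{s}\Big),\qquad s\ge1,\ b\in\R .
\end{equation}
They determine convergence in law. Indeed, $\E[\Lambda(U-a)]=\Pro(U+U'>a)$ for an independent logistic variable $U'$, and the characteristic function of $U'$ has no zeros. Hence $U_n\dto U$ if and only if $\E[\Lambda(U_n-a)]\to\E[\Lambda(U-a)]$ for every $a\in\R$.

\begin{lem}\label{taylor}
The function $g$ is increasing and concave. For $Z>0$ put $\phi(y)=g(Z(1+y))$. Then $\phi'(0)\le1/s$ and $|\phi^{(j)}(0)|\le C_j\phi'(0)$ for $j\ge1$. For $k\ge1$ and $y>-1$,
\[
\Big|\phi(y)-\sum_{j=0}^k\phi^{(j)}(0)\frac{y^j}{j!}\Big|\le C_k\phi'(0)|y|^{k+1}+C_k\one\{y<-\tfrac12\}.
\]
\end{lem}

\begin{proof}
We have $|\Lambda''|\le\Lambda'\le1$ and $|\Lambda^{(j)}|\le C_j\Lambda'$. Thus $Z^2g''(Z)=s^{-2}\Lambda''-s^{-1}\Lambda'\le0$, and
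\[
|\phi^{(j)}(y)|\le C_j(1+y)^{1-j}\phi'(y).
\]
The case $j=2$ gives $\phi'(y)\le C\phi'(0)$ on $[-\frac12,0]$, and concavity gives the same on $[0,\infty)$. So Taylor's formula proves the bound for $y\ge-\frac12$. For $y<-\frac12$ all the terms on the left are bounded.
\end{proof}

For a site $z=(t,x)$ with $t<n$, put $\zeta_z=V_z/\E[V_z]-1$. Let $Z_z$ and $\mu_z$ be the partition function and the probability of visiting $z$ after $V_z$ is replaced by its mean. They are independent of $\zeta_z$, and
\begin{equation}\label{onesite}
Z^V=Z_z(1+\zeta_z\mu_z),\qquad \mu(z)=\frac{(1+\zeta_z)\mu_z}{1+\zeta_z\mu_z}\ge\min(1,1+\zeta_z)\,\mu_z .
\end{equation}
Write $\phi_z(y)=g(Z_z(1+y))$. If $V$ is admissible, then so is the modified environment, and Proposition~\ref{atoms} applies to $\mu_z$. Moreover $\Pro(\zeta_z<-\frac12)$ is negligible.

\begin{prop}[Exchanging the bulk]\label{bulk}
Let $V$ and $V'$ be admissible with $v=\beta^2$, for the same reference walk. Suppose that they have the same mean and the same variance at every site. Put $\Delta_j=\max_z|\E[\zeta_z^j]-\E[(\zeta'_z)^j]|$. For every $k\ge2$ and $\eps>0$,
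\[
\big|\E[g(Z^V)]-\E[g(Z^{V'})]\big|\le\frac{n^{1+\eps}}{s}\Big(\sum_{j=3}^k\Delta_j\beta^{2j-2}+\beta^{3k+1}\Big)+o(1).
\]
\end{prop}

\begin{proof}
For $r\in[0,1]$, form $V^r$ by using $V'_z$ with probability $r$ and $V_z$ otherwise, independently at each site. These environments are uniformly admissible. With $\phi_z$ and $\mu_z$ computed in $V^r$,
\[
\frac{d}{dr}\E[g(Z^{V^r})]=\sum_z\E\big[\phi_z(\zeta'_z\mu_z)-\phi_z(\zeta_z\mu_z)\big].
\]
Apply Lemma~\ref{taylor} and integrate over $\zeta_z$ and $\zeta_z'$. The terms of order $0$, $1$ and $2$ cancel. Put $\Delta'_j=\Delta_j$ for $j\le k$ and $\Delta'_{k+1}=\beta^{k+1}$. Up to a negligible error, the derivative is bounded in absolute value by
\[
\frac Cs\sum_{j=3}^{k+1}\Delta'_j\sum_z\E[\mu_z^j].
\]
Fix a small $\eps'>0$. By Proposition~\ref{atoms}, $\E[\mu_z^j]\le(n^{\eps'}\pi_t)^{j-1}\E[\mu_z]$ up to a negligible error. By \eqref{onesite} and independence, $\E[\mu_z]\le2\E[\mu(z)]$. Hence $\sum_x\E[\mu_{(t,x)}]\le2$ for each $t$. Finally,
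\[
\sum_t\pi_t^{j-1}\le C(n\beta^{2j-2}+\log n)\qquad(j\ge3).
\]
Since $\Delta'_j\le C\beta^3$, the logarithmic terms contribute $o(1)$. Integrate over $r$ to conclude.
\end{proof}

\begin{prop}[Exchanging the wall]\label{wall}
Let $V$ be admissible in case (R), with all wall weights of mean $\gamma$. Let $Z^{[\gamma']}$ be the partition function after every wall weight is replaced by the constant $\gamma'$. Fix $0<\eps<\eps_0/2$ and put $\delta=n^\eps v\beta^2$. Then
\[
\E\big[g(Z^{[\gamma(1-\delta)]})\big]-o(1)\le\E[g(Z^V)]\le\E\big[g(Z^{[\gamma]})\big].
\]
The upper bound does not require admissibility.
\end{prop}

\begin{proof}
The conditional mean of $Z^V$ given the bulk is $Z^{[\gamma]}$. So the upper bound is Jensen's inequality.

For the lower bound, replace the wall weights by $\gamma(1-\delta)$ one at a time. Every intermediate environment is admissible, because $\delta\le\beta^2$. The replacement at $z=(t,0)$ lowers the expectation by $\E[\phi_z(\zeta_z\mu_z)-\phi_z(-\delta\mu_z)]$. Use Lemma~\ref{taylor} with $k=1$ for the first term, and concavity for the second. Up to a negligible error this gives
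\begin{equation}\label{sign}
\E\big[\phi_z(\zeta_z\mu_z)-\phi_z(-\delta\mu_z)\big]\ge\E\big[\phi_z'(0)\,\mu_z\,(\delta-Cv\mu_z)\big].
\end{equation}
With overwhelming probability $\mu_z\le n^{\eps/2}\pi_t$. If $\min(t,n-t)\ge\beta^{-4}$, then $\pi_t\le2\beta^2$, and $\delta-Cv\mu_z\ge0$ on this event for large $n$. For the other $t$, the right side of \eqref{sign} is at least $-Cvn^\eps/(1+\min(t,n-t))$, again up to a negligible error. The sum of these losses is $O(vn^\eps\log n)=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s=\tau$ in (a) and (b), and let $s=(2|u|\tau^3)^{1/2}$ in (c). Take $g$ as in \eqref{test}, with $b$ equal to the centering in the theorem plus $as$ for a fixed $a\in\R$. Put $v=n^{-\eps_0}/s$ with $\eps_0>0$ small. Then $v\ge\beta^2$: this follows from $\alpha>1/10$ in (a), and from \eqref{weak} in (b) and (c). Let $\delta$ be as in Proposition~\ref{wall}.

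\medskip\noindent
\emph{Step 1: the log-gamma polymer as an environment.}
Identify $(i,j)$ with the site $(i+j-2,i-j)$. For a parameter $u'$, define $V^{u'}$ to be $(2\theta-1)Y_{i,j}$ off the wall and $(\theta-\frac12)Y_{i,i}$ on the wall. A path with $L$ visits to $0$ before time $n$ has $\bP_R$-probability $2^{L-n}$. Therefore
\begin{equation}\label{link}
Z^{V^{u'}}=(\theta-\tfrac12)^n\,\mathcal Z^{u'}/Y_{M,M}.
\end{equation}
In case (H), the environment equal to $(2\theta-1)Y_{i,j}$ at all sites satisfies the same identity with $u'=\theta$. Both $\log Y_{M,M}$ and $\psi(\theta)$ are of order $\log n=o(\tau)$. So Proposition~\ref{lgasym} applies to these partition functions, with $nf$ in place of $-2M\psi(\theta)$.

An inverse gamma variable of large shape $\vartheta$ has mean $1/(\vartheta-1)$. After division by its mean it has variance $1/(\vartheta-2)$, third central moment $O(\vartheta^{-2})$, and centered $L^p$ norms $O(\vartheta^{-1/2})$. Thus the bulk of $V^{u'}$ has mean $1$ and variance $\sigma^2$, like $W$. Its wall has mean
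\[
\gamma'=\frac{\theta-1/2}{\theta+u'-1}=\frac{\gamma_c}{1+2\sigma^2u'},
\]
which is the relation \eqref{uxi}. The environment $V^{u'}$ is admissible when $u'$ is bounded.

\medskip\noindent
\emph{Step 2: comparison.}
Let $\gamma'=1+O(\beta^2)$. We consider three values of $\E[g(Z)]$ in case (R):
\begin{itemize}
\item $P(\gamma')$, for the bulk $W$ and the constant wall $\gamma'$;
\item $\tilde P(\gamma')$, for the log-gamma bulk and the constant wall $\gamma'$;
\item $P^{\rm LG}(\gamma')$, for the environment $V^{u'}$ whose wall has mean $\gamma'$.
\end{itemize}
We have $\E[(W-1)^3]=\E[\omega^3]\beta^3+O(\beta^4)$. Apply Proposition~\ref{bulk} with $k=3$. Since $s\ge\tau$, the main term of its bound is at most $n^{(2-17\alpha)/3+\eps+o(1)}$. If $\E[\omega^3]=0$, it is at most $n^{(2-20\alpha)/3+\eps+o(1)}$. Under either hypothesis of the theorem we obtain
\[
P(\gamma')=\tilde P(\gamma')+o(1).
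\]
Now apply Proposition~\ref{wall} to the log-gamma environments whose walls have means $\gamma'$ and $\gamma'/(1-\delta)$. This gives
\begin{equation}\label{sandwich}
P^{\rm LG}(\gamma')-o(1)\le P(\gamma')\le P^{\rm LG}\big(\gamma'/(1-\delta)\big)+o(1).
\end{equation}
Multiplying $\gamma'$ by $(1-\delta)^{\pm1}$ changes $u'$ by
\begin{equation}\label{du}
O(\delta/\sigma^2)=O(n^\eps v)=o(1/s).
\end{equation}

\medskip\noindent
\emph{Step 3: parts (b) and (c).}
Here $u$ is bounded, so $\gamma=1+O(\beta^2)$. By \eqref{weak}, the environment in \eqref{Zn}, whose wall weights are $X_tW(t,0)$, is admissible. Proposition~\ref{wall} and \eqref{sandwich} give
\[
P^{\rm LG}\big(\gamma(1-\delta)\big)-o(1)\le\E[g(Z_n)]\le P^{\rm LG}\big(\gamma/(1-\delta)\big)+o(1).
\]
In (b), the change \eqref{du} moves $\xi$ by $o(1)$. In (c) it is $o(|u|)$, since $|u|s\to\infty$. It therefore multiplies $s$ by $1+o(1)$, and it moves $u^2\tau^3$ by $o(|u|\tau^3/s)=o(s)$. By Proposition~\ref{lgasym}, both bounds converge to $\E[\Lambda(U-a)]$, where $U$ has the asserted limit law. This proves (b) and (c).

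\medskip\noindent
\emph{Step 4: part (a).}
Let $U$ have the law $F_{\rm GSE}$. Let $\gamma'\ge\gamma$ correspond under \eqref{uxi} to $\xi'=\min(\xi,\log n)$. Then $\gamma'=1+O(\beta^2)$ and $\xi'\to\infty$. Jensen's inequality and monotonicity give $\E[g(Z_n)]\le P(\gamma')$. By \eqref{sandwich}, \eqref{du} and Proposition~\ref{lgasym},
\[
\limsup\E[g(Z_n)]\le\E[\Lambda(U-a)].
\]
For the opposite bound, keep only the paths with $S_t\ge1$ for $0<t<n$. This gives
\[
Z_n\ge\tfrac12X_0\,W(0,0)\,W(n-1,1)\,Z^{\rm H},
\]
where $Z^{\rm H}$ is a partition function of length $n-2$ in case (H), with all weights distributed as $W$. The negative part of the logarithm of the prefactor is $o(\tau)$ in probability. As in Step 2, Proposition~\ref{bulk} lets us exchange the weights of $Z^{\rm H}$ for log-gamma weights. By Step 1 and Proposition~\ref{lgasym}(a) with $u=\theta$, we have $\tau^{-1}(\log Z^{\rm H}-nf)\dto U$. Hence $\liminf\E[g(Z_n)]\ge\E[\Lambda(U-a)]$, and (a) follows.
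\end{proof}

\section{Applications}\label{appl}

The first application shows that the transition is a depinning transition for the path. Let $Q$ be the polymer measure associated with \eqref{Zn}, and let $L=\#\{t<n:S_t=0\}$.

\begin{cor}
Under the joint law of the environment and the path, in the three cases of Theorem~\ref{main}:
\begin{enumerate}
\item[(a)] $L/(n\beta)^{2/3}\to0$ in probability;
\item[(b)] $L/(n\beta)^{2/3}$ is tight;
\item[(c)] $L/(n(\gamma-\gamma_c))\to1$ in probability.
\end{enumerate}
\end{cor}

\begin{proof}
Let $Z_n(h)$ be the partition function with $e^hX_t$ in place of $X_t$. This multiplies $1+2\sigma^2u$ by $e^{-h}$. For $h>0$,
\begin{equation}\label{cheb}
Q(L\ge k)\le e^{-hk}Z_n(h)/Z_n,\qquad Q(L\le k)\le e^{hk}Z_n(-h)/Z_n .
\end{equation}
In (a) and (b) take $h=2\sigma^2/\tau$. This changes $\xi$ to $e^{-h}\xi-1+o(1)$, so Theorem~\ref{main} applies to $Z_n(h)$ as well. Thus $\tau^{-1}\log(Z_n(h)/Z_n)$ is tight. In (a) it tends to $0$ in probability, because the two rescaled free energies are ordered and have the same limit law. Since $\tau/h\asymp(n\beta)^{2/3}$, both claims follow from \eqref{cheb}.

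In (c) take $h=2\eta\sigma^2|u|$ with $\eta>0$ small. The tilts $\pm h$ multiply $u$ by $1\pm\eta+o(1)$. Since $s=o(u^2\tau^3)$, Theorem~\ref{main}(c) gives
\[
\frac{\log(Z_n(\pm h)/Z_n)}{u^2\tau^3}\to\pm2\eta+\eta^2\quad\text{in probability}.
\]
By \eqref{cheb}, with probability tending to one the ratio of $L$ to $|u|\tau^3/\sigma^2$ lies in $[1-\eta,1+\eta]$. Finally, $|u|\tau^3/\sigma^2=n(\gamma-\gamma_c)/\gamma$ and $\gamma\to1$.
\end{proof}

The second application shows that, for any $\alpha\in(0,1/4)$, finitely many moments determine the fluctuations.

\begin{thm}
Let $k\ge2$ and $2/(9k-1)<\alpha<1/4$. Let $\sigma\asymp\beta$, and define $\theta,\tau,f$ by \eqref{const}. Let $u$ be bounded, with $u\tau\to\xi_*\in(-\infty,\infty]$. Let $V$ be admissible in case (R) with $v=\beta^2$. Suppose that at every site its first $k$ moments equal those of the log-gamma environment $V^u$ of Section~\ref{proof}. Then
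\[
\frac{\log Z^V-nf}{\tau}\dto F_{\xi_*}.
\]
\end{thm}

\begin{proof}
Apply Proposition~\ref{bulk} with $s=\tau$ and $\Delta_j=0$ for $j\le k$. The main term of its bound is $n^{(2-(9k-1)\alpha)/3+\eps+o(1)}$, which tends to $0$ for small $\eps$. Conclude by \eqref{link} and Proposition~\ref{lgasym}(a).
\end{proof}

\appendix

\section{Proofs for Section~\ref{kernels}}\label{appA}

Let $p_D(a)$ be the probability that a simple random walk on $\mathbb Z$ moves by $a$ in $D$ steps. Then
\begin{equation}\label{ratio}
\frac{p_D(a+2)}{p_D(a)}=\frac{D-a}{D+a+2}.
\end{equation}
Consider a pair of duration $D$ from height $x$ to height $y$. In case (R) its transition probability is $p_D(y-x)+\one\{y\ge1\}p_D(y+x)$. In case (H) it is $p_D(y-x)-p_D(y+x+2)$. By \eqref{ratio} and unimodality, in both cases
\begin{equation}\label{qp}
\frac{p_D(y-x)}{D+1}\le q\le2p_D(y-x).
\end{equation}

We use three known inequalities.
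\begin{itemize}
\item Hoeffding's inequality \cite{Hoe}: a sum of $D$ samples drawn without replacement from a population of $\pm1$'s deviates from its mean by at least $w$ with probability at most $2e^{-w^2/(2D)}$.
\item Wu's bound \cite[Lemma A.4]{Wu}: in case (R), the number $L$ of visits to $0$ by a bridge of duration $D$, not counting the final time, satisfies
\begin{equation}\label{loc}
\bP_{A,B}(L\ge k)\le Ce^{-k^2/(CD)}.
\end{equation}
\item Rio's inequality \cite[Proposition 2.1]{Rio}: if $p\ge2$ and $\E[U'\mid U]=0$, then $\|U+U'\|_p^2\le\|U\|_p^2+(p-1)\|U'\|_p^2$.
\end{itemize}
By induction on the number of variables, the last one implies that for independent centered $\zeta_z$ and real numbers $c_I$,
\begin{equation}\label{hyper}
\Big\|\sum_Ic_I\prod_{z\in I}\zeta_z\Big\|_p^2\le\sum_Ic_I^2\prod_{z\in I}(p-1)\|\zeta_z\|_p^2 .
\end{equation}
For a path from $A$ to $B$ in an admissible environment, put $\mathsf m(S)=\prod_{r=t}^{t'-1}\E[V_{r,S_r}]$. In case (H) it equals $1$. In case (R) we have $|\log\mathsf m|\le C\beta^2L$. By \eqref{loc}, in both cases
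\begin{equation}\label{mean}
\bE_{A,B}[\mathsf m^2]\le Ce^{C\beta^4D}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{bridge}]
Let $D=t'-t$. Call the bridge of the simple random walk on $\mathbb Z$ from $A$ to $B$ the \emph{free bridge}.

(i) By \eqref{qp}, the law of $(S_{t_1},S_{t_2})$ is at most $8(n+1)$ times its law under the free bridge. Under the free bridge, $S_{t_2}-S_{t_1}$ is a sum of $D'=t_2-t_1$ samples without replacement. Its mean is $D'(x'-x)/D$, which is at most $\kappa(D'+\log^3n)$ in absolute value. Apply Hoeffding's inequality with $w=\eta(D'+\log^3n)$.

(ii) The bound is trivial for $m\le\log^8n$, so assume $m>\log^8n$. Then $\nu=(x'-x)/D$ satisfies $|\nu|\le4/5$ for large $n$. Put $r=t_1-t$, $r'=t'-t_1$ and $y_0=x+\nu r$. For $y\ge0$ write
\[
\bP_{A,B}(S_{t_1}=y)=b(y)\rho(y),
\]
where $b$ is the law of the free bridge at time $t_1$. By \eqref{qp}, $\rho\le4(n+1)$.

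We claim that $\rho(y')\ge\rho(y)/4$ for $y'\ge y\ge0$ in the support of $b$. Up to a constant factor, $\rho(y)$ is the product of the two ratios $q/p$ for the two parts of the bridge. In case (R) these ratios lie in $[1,2]$. In case (H) they are
\[
1-\frac{p_r(y+x+2)}{p_r(y-x)}\qquad\text{and}\qquad1-\frac{p_{r'}(y+x'+2)}{p_{r'}(y-x')},
\]
which are nondecreasing in $y$ by the log-concavity of $p_r$ and $p_{r'}$. This proves the claim.

If $|y-y_0|>\sqrt m\log n$, Hoeffding's inequality on the shorter part gives $b(y)\le2e^{-\frac12\log^2n}$, and the bound follows. Next, for $w=y-y_0$ with $|w|\le2\sqrt m\log n$, formula \eqref{ratio} gives
\[
\frac{b(y+2)}{b(y)}=\frac{(1-\nu)r-w}{(1+\nu)r+w+2}\cdot\frac{(1+\nu)r'-w}{(1-\nu)r'+w+2}=1+O\Big(\frac{\log n}{\sqrt m}\Big).
\]
So if $|y-y_0|\le\sqrt m\log n$, then $b(y+2j)\ge c\,b(y)$ for $0\le j\le\sqrt m/\log n$. Together with the claim, this gives
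\[
1\ge\sum_j\bP_{A,B}(S_{t_1}=y+2j)\ge c\,\frac{\sqrt m}{\log n}\,\bP_{A,B}(S_{t_1}=y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pieces}]
(i) There are $O(n^4)$ pairs, so it suffices to treat one of them. Call a path from $A$ to $B$ \emph{tame} if $((r,S_r),B)$ is $\frac34$-flat for every $r$ and, in case (R), if also $L\le\sqrt\ell\log n$. By Lemma~\ref{bridge}(i) and \eqref{loc}, the bridge fails to be tame with negligible probability. By \eqref{mean} and Cauchy--Schwarz, the contribution of such paths to $Z(A,B)/q(A,B)$ has negligible expectation. It is therefore at most $1/4$ with overwhelming probability.

With $\zeta_z=V_z/\E[V_z]-1$, the contribution of the tame paths is
\[
U=\sum_Ic_I\prod_{z\in I}\zeta_z,\qquad c_I=\bE_{A,B}[\mathsf m;\ S\text{ is tame and visits every site of }I].
\]
Here $I$ runs over sets of sites with times in $[t,t')$. On tame paths $|\log\mathsf m|\le Cn^{-\eps/2}\log n$. Hence $c_\emptyset=1+o(1)$.

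For sites $z,z'$ with $z'$ no earlier than $z$, put
\[
\Pi(z,z')=\bP_{z,B}(S\text{ visits }z')\,\one\{(z,B)\text{ is a }\tfrac34\text{-flat pair}\}.
\]
List $I=\{z_1,\dots,z_k\}$ in order of time and put $z_0=A$. The Markov property of the bridge gives $c_I\le2\prod_{j=1}^k\Pi(z_{j-1},z_j)$. On each time level, the sum of $\Pi(z,z')^2$ over $z'$ is at most the largest value of $\Pi(z,z')$, and only one site is on the wall. So Lemma~\ref{bridge}(ii) gives, for every $z$,
\[
\sum_{z'}(p-1)\|\zeta_{z'}\|_p^2\,\Pi(z,z')^2\le C_p\big(\beta^2\sqrt\ell\,\log^4n+v\log^9n\big)\le C_pn^{-c},
\]
where $c>0$ does not depend on $p$. By \eqref{hyper},
\[
\|U-c_\emptyset\|_p^2\le4\sum_{k\ge1}(C_pn^{-c})^k=O(n^{-c}).
\]
Since $p$ is arbitrary, $|U-1|\le1/4$ with overwhelming probability. This proves (i).

(ii) Work on the event in (i). We may assume $D>\ell$, so the slope $\nu$ of the pair satisfies $|\nu|\le\frac12+o(1)$. Cut the time interval into $m=\lceil D/\ell\rceil$ parts of lengths $D_i\in[\ell/3,\ell]$. At each cutting time choose a site within distance $1$ of the segment from $A$ to $B$. Consecutive sites form $\frac58$-flat pairs, with displacements $a_i=\nu D_i+O(1)$. By (i) and \eqref{qp},
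\[
Z(A,B)\ge\prod_{i=1}^m\frac{p_{D_i}(a_i)}{2(n+1)}.
\]
Let $I(\nu)=\frac{1+\nu}2\log(1+\nu)+\frac{1-\nu}2\log(1-\nu)$. The standard binomial bounds are
\[
(D+1)^{-1}e^{-DI(a/D)}\le p_D(a)\le e^{-DI(a/D)}.
\]
Since $I$ is Lipschitz on $[-\frac34,\frac34]$, we get $Z(A,B)\ge n^{-Cm}e^{-DI(\nu)}\ge\frac12n^{-Cm}q(A,B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{atoms}]
We may assume $\eps<\alpha$. Take $\ell$ as in Lemma~\ref{pieces}. It is at least a positive power of $n$, and less than $n$.

\medskip\noindent
\emph{Step 1: flatness passes to subintervals.}
Fix $\kappa\le\frac12$ and $\eta>0$. Consider a $\kappa$-flat pair $(A,B)$ of duration $D$, and a subinterval $[t_1,t_2]$ of length $D'$ such that
\begin{equation}\label{scales}
D\le\max(\ell,\sqrt\ell\,D').
\end{equation}
Let $N$ be the contribution to $Z(A,B)$ of the paths for which $((t_1,S_{t_1}),(t_2,S_{t_2}))$ is not $(\kappa+\eta)$-flat. By \eqref{mean}, Lemma~\ref{bridge}(i) and Cauchy--Schwarz,
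\[
\E[N]\le Cn\,q(A,B)\exp\big(CD/\ell-\eta^2(D'+\log^3n)/4\big).
\]
By Markov's inequality, with overwhelming probability $N\le e^{\log^2n}\E[N]$ for all choices of $A,B,t_1,t_2$ at once. By \eqref{scales}, $D/\ell\le1+D'/\sqrt\ell$. Lemma~\ref{pieces}(ii) now gives
\[
\frac N{Z(A,B)}\le\exp\Big(\log^2n+C\Big(1+\frac{D'}{\sqrt\ell}\Big)\log n-\frac{\eta^2}4(D'+\log^3n)\Big)\le e^{-c\log^3n}.
\]

\medskip\noindent
\emph{Step 2: descent to scale $\ell$.}
Fix a time $t$, and let $[t_1,t_2]=[t-\lfloor\ell/2\rfloor,t+\lfloor\ell/2\rfloor]\cap[0,n]$. Choose intervals
\[
[0,n]=J_0\supset J_1\supset\dots\supset J_k=[t_1,t_2],\qquad |J_{i-1}|\le\sqrt\ell\,|J_i|,
\]
with $k\le k_0$ for a constant $k_0=k_0(\alpha,\eps)$. Put $\eta=1/(2k_0+2)$. Work on the event of Lemma~\ref{pieces} and on the events of Step 1 for $\kappa=0,\eta,\dots,k_0\eta$.

The pair $((0,0),(n,0))$ is $0$-flat. Given its positions at the two ends of an interval, the polymer inside the interval has the point-to-point polymer law. Apply Step 1 to each inclusion $J_{i-1}\supset J_i$, and then to the subintervals $[t_1,t]$ and $[t,t_2]$ of $J_k$. Write $A=(t_1,S_{t_1})$, $z=(t,S_t)$ and $B=(t_2,S_{t_2})$. Outside a set of paths of polymer measure at most $(k_0+2)e^{-c\log^3n}$, the three pairs $(A,B)$, $(A,z)$ and $(z,B)$ are $\frac12$-flat.

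For fixed sites $A$, $z=(t,x)$ and $B$ with this property, Lemma~\ref{pieces}(i) and Lemma~\ref{bridge}(ii) give
\[
Q_{A,B}(S_t=x)=\frac{Z(A,z)Z(z,B)}{Z(A,B)}\le8\,\bP_{A,B}(S_t=x)\le\frac{C\log^4n}{\sqrt{1+\min(\ell,t,n-t)}}.
\]
The right side is at most $\frac12n^\eps\pi_t$ for large $n$. Averaging over $A$ and $B$ completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{lgasym}}\label{appB}

The separation of the pole at $z=u$ below is a device also used in \cite{IMS} and \cite{ZZ}.

We have $-M\psi''(\theta)=\tau^3(1+O(\beta^2))$. Replacing $\tau^3$ by $-M\psi''(\theta)$ changes neither statement, since in (b) the centering moves by $O(\beta^2s^2)=o(s)$. We make this replacement. Taylor's formula then gives, for $|z|\le1$,
\begin{equation}\label{logH}
\log H(z)=-2M\psi(\theta)z+\tau^3z^3/3+e(z),\qquad|e'(z)|\le C\tau^3|z|^4/\theta^2,
\end{equation}
where $e$ is odd. We always take $1/\tau\le d\le d_0$ for a fixed $d_0<1/2$. In particular $Md\to\infty$.

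Note that $\E[\exp(-e^{-\varsigma}\mathcal Z^u)]=\Pro(\log\mathcal Z^u+\mathcal G\le\varsigma)$ for an independent Gumbel variable $\mathcal G$. As the scales $\tau$ and $s$ diverge, it suffices to find the limit of this expectation.

\medskip\noindent
\emph{Step 1: bounds on the contours.}
Let $z=d+\ii y$ and $w=d+\ii y'$. For real $A>d$, the product formula for the gamma function gives
\[
\log\Big|\frac{\Gamma(A-z)}{\Gamma(A+z)}\Big|-\log\frac{\Gamma(A-d)}{\Gamma(A+d)}
=-\int_{A-d}^{A+d}\sum_{j\ge0}\frac{y^2\,dr}{(r+j)((r+j)^2+y^2)}
\le-d\log\Big(1+\frac{y^2}{(A+1)^2}\Big).
\]
Hence $|\Gamma(A-z)/\Gamma(A+z)|\le C$ for $A\ge\frac12$. Taking $A=\theta$ and using $M/\theta^2\asymp\tau^3$, we get for each fixed $k$
\begin{equation}\label{decay}
|H(z)|\le C_kH(d)(1+d\tau^3y^2)^{-k}\le C_kH(d)(1+y^2/d^2)^{-k}.
\end{equation}
Next, Stirling's formula gives $|\Gamma(2z)|\le C|z|^{-1}(1+|y|)^2e^{-\pi|y|}$. We also have
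\[
|\sin\pi(z-w)|\le\pi|y-y'|e^{\pi|y|+\pi|y'|},\qquad|\sin\pi(z+w)|\ge cd,\qquad|y-y'|\le2|z||w|/d.
\]
Together these give
\begin{equation}\label{sine}
\Big|\Gamma(2z)\Gamma(2w)\frac{\sin\pi(z-w)}{\sin\pi(z+w)}\Big|\le Cd^{-2}(1+|y|)^2(1+|y'|)^2 .
\end{equation}
Finally,
\begin{equation}\label{ufactor}
\frac{\Gamma(u-z)}{\Gamma(u+z)}=\frac{u+z}{u-z}\cdot\frac{\Gamma(1+u-z)}{\Gamma(1+u+z)}
\end{equation}
is bounded by a constant if $-\frac12\le u\le d/2$ or if $u\ge2d$.

\medskip\noindent
\emph{Step 2: bounds on the series.}
The Pfaffian is invariant under affine changes of variables: $\Pf_\varsigma[K]=\Pf_0[k]$ if $k(x,y)=K(\varsigma+x/d,\varsigma+y/d)$. Suppose that $k=k^\circ+a\wedge b$, and that for $x,y\ge0$ and $i,j\in\{0,1\}$,
\begin{equation}\label{kb}
|\partial_1^i\partial_2^jk^\circ(x,y)|\le C\mathcal E^2e^{-x-y},\qquad|b^{(j)}(y)|\le C\mathcal Ee^{-y},\qquad|a^{(i)}(x)|\le\mathcal Ae^{\rho x},
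\end{equation}
with $0\le\rho<1$. The $2m\times2m$ matrix in \eqref{pf} has the form $N+\mathbf a\mathbf b^T-\mathbf b\mathbf a^T$, where $N$ comes from $k^\circ$. The perturbation has rank two, so the Pfaffian equals
\[
\Pf N+\sum_{i<j}\pm(\mathbf a_i\mathbf b_j-\mathbf b_i\mathbf a_j)\Pf N^{\hat i\hat j},
\]
where $N^{\hat i\hat j}$ is $N$ without the rows and columns $i$ and $j$. In each term every variable carries the factor $e^{-2x}$, except for at most one that carries $e^{-(1-\rho)x}$. By Hadamard's inequality, the $m$-th term $T_m$ of the series satisfies
\begin{equation}\label{Tm}
|T_m|\le\frac{C^mm^{m/2}}{m!}\Big(\mathcal E^{2m}+\frac{\mathcal A\,\mathcal E^{2m-1}}{1-\rho}\Big).
\end{equation}
The same bounds justify dominated convergence for the whole series when $\mathcal E$, $\mathcal A$ and $(1-\rho)^{-1}$ stay bounded.

\medskip\noindent
\emph{Step 3: continuation in $u$.}
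Fix $n$ and $d$. We claim that for $|u|<d$,
\begin{equation}\label{cont}
\E\big[\exp(-e^{-\varsigma}\mathcal Z^u)\big]=\Pf_\varsigma[K_d+a\wedge b],
\end{equation}
where
\[
a(x)=H(u)e^{-ux},\qquad b(y)=\int_{d+\ii\R}\Gamma(2w)\frac{\Gamma(1-u-w)}{\Gamma(1-u+w)}H(w)e^{-wy}\frac{dw}{2\pi\ii}.
\]
First let $u\in(d/2,d)$. Apply Theorem~\ref{ims} with the contours $d/3+\ii\R$, and move them one at a time to $d+\ii\R$. The only poles crossed are $z=u$ and $w=u$, and $G$ has residue $-H(u)$ at $u$. By the reflection formula,
\[
G(w)\frac{\sin\pi(u-w)}{\sin\pi(u+w)}=\Gamma(2w)\frac{\Gamma(1-u-w)}{\Gamma(1-u+w)}H(w),
\]
which has no pole at $w=u$. This gives $K_{d/3}=K_d+a\wedge b$, and hence \eqref{cont}.

The left side of \eqref{cont} is the integral of a bounded function against the densities of the $Y_{i,j}$. It is therefore analytic for $\operatorname{Re}u>-\theta$. On the right side, the gamma ratios involving $u$ are analytic in the disc $|u|<d$. By Stirling's formula they are bounded on the contours, locally uniformly in $u$. Step 2 shows that the right side is analytic in this disc. The claim follows.

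For real $u$ with $-d<u\le d/2$, Step 1 shows that the rescaled kernel satisfies \eqref{kb} with
\begin{equation}\label{EA}
\mathcal E=H(d)e^{-d\varsigma},\qquad\mathcal A=H(u)e^{-u\varsigma},\qquad\rho=|u|/d .
\end{equation}
Indeed, each derivative contributes a factor at most $1+|y|/d$, and by \eqref{decay} each contour integration contributes $O(d\,H(d))$. This compensates the factor $d^{-2}$ in \eqref{sine}, and the bound $|\Gamma(2w)|\le C/d$ in the integral for $b$. For $u\ge2d$ we use Theorem~\ref{ims} directly, and \eqref{kb} holds with $a=b=0$.

\medskip\noindent
\emph{Step 4: proof of (a).}
Put $\varsigma=-2M\psi(\theta)+r\tau$. If $\xi_*$ is finite, use \eqref{cont} with $d=D/\tau$ and $D=2|\xi_*|+1$. If $\xi_*=\infty$, use Theorem~\ref{ims} with $d=1/\tau$. Replace $z,w$ by $z/\tau,w/\tau$. By \eqref{logH},
\[
H(z/\tau)e^{-z\varsigma/\tau}\to e^{z^3/3-rz}.
\]
Also $\tau^{-1}\Gamma(2z/\tau)\to1/(2z)$, and the ratio of sines tends to $(z-w)/(z+w)$. The factor \eqref{ufactor} tends to $(\xi_*+z)/(\xi_*-z)$, or to $1$ if $\xi_*=\infty$. Here we use $u\le\theta$ and $\log\theta=o(\tau)$. For finite $\xi_*$ we obtain in the same way
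\[
a(\varsigma+\tau x)\to a_{\xi_*}(r+x),\qquad b(\varsigma+\tau y)\to\int_{D+\ii\R}\frac{e^{w^3/3-w(r+y)}}{2w}\frac{dw}{2\pi\ii}=b_0(r+y).
\]
Step 1 dominates all the integrands. So the kernel and its derivatives converge to those of $k_{\xi_*}$. The quantities $\mathcal E$ and $\mathcal A$ in \eqref{EA} stay bounded, and $\rho\le1/2$. By Step 2 the Pfaffian converges to $F_{\xi_*}(r)$.

It remains to check that $F_{\xi_*}$ is a distribution function when $\xi_*$ is finite. It is nondecreasing, as a limit of nondecreasing functions. It is continuous, and it tends to $1$ as $r\to\infty$, by \eqref{Tm} and $D>|\xi_*|$. Since $\mathcal Z^u$ is stochastically decreasing in $u$, we have $F_{\xi_*}\le F_{\rm GSE}$. Hence it tends to $0$ as $r\to-\infty$.

\medskip\noindent
\emph{Step 5: proof of (b).}
Now $u<0$ and $|u|s=\sqrt2\,|\xi|^{3/2}\to\infty$. Use \eqref{cont} with
\[
d=|u|+1/s,\qquad\varsigma=-2M\psi(\theta)+u^2\tau^3+rs .
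\]
The function $h(z)=\log H(z)-z\varsigma=\tau^3(z^3/3-u^2z)-rsz+e(z)$ is odd. By \eqref{logH} and $\beta^2s\to0$, for each fixed $w$,
\begin{equation}\label{gauss}
h(|u|)=-\tfrac23|\xi|^3(1+o(1)),\qquad h(|u|+w/s)-h(|u|)\to w^2/2-rw .
\end{equation}
In \eqref{EA} we therefore have $\mathcal E\le e^{-|\xi|^3/2}$ for large $n$. Moreover $\mathcal A\mathcal E=e^{h(d)-h(|u|)}$ is bounded, and $(1-\rho)^{-1}=ds=O(|\xi|^{3/2})$. By \eqref{Tm} the sum of the terms with $m\ge2$ tends to $0$. So does the contribution of $K_d$ to $T_1$.

What is left of $T_1$ is
\[
-\int_\varsigma^\infty(a'b-ab')\,dx=-\int_{d+\ii\R}\frac{z+|u|}{2z}\,\frac{\Gamma(1+2z)\,\Gamma(1+|u|-z)}{\Gamma(1+|u|+z)}\;e^{h(z)-h(|u|)}\frac{dz}{2\pi\ii\,(z-|u|)} .
\]
Substitute $z=|u|+w/s$. The first two fractions are bounded and tend to $1$. Since $d\tau^3\ge s^2/2$, the first bound in \eqref{decay} dominates the exponential by an integrable function of $w$. By \eqref{gauss} the expression converges to
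\[
-\int_{1+\ii\R}e^{w^2/2-rw}\frac{dw}{2\pi\ii\,w}=-\Pro(\mathcal N(0,1)>r).
\]
Thus the Pfaffian converges to $\Pro(\mathcal N(0,1)\le r)$, which proves (b).\qed

\end{document}
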